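\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{White's theorem for lattice polytopes with arbitrary facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batyrev and Hofscheier extended White's theorem to dimension $2d-1$: if a lattice simplex $\Delta$ has basic facets and $(d-1)\Delta$ has no interior lattice point, then $\Delta$ is a Cayley polytope of $d$ segments. Unless $\Delta$ is basic, these hypotheses imply that the lattice points of $(d-1)\Delta$ generate a proper sublattice. We classify all lattice polytopes of dimension $2d-1$ with this last property, assuming nothing about vertices, facets or interior points. If the index $q$ of the sublattice is composite, the polytope is a simplex. If $\varphi(q)>2d$, it is a Cayley polytope of $d$ segments. We also show that for $d\ge3$ the condition on interior points alone forces a simplex to have lattice width at most two.
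\end{abstract}
\maketitle

\section{Introduction}

A \emph{lattice polytope} is the convex hull of finitely many points of $\Z^n$, considered up to affine automorphisms of $\Z^n$. A lattice simplex is \emph{empty} if it has no lattice points besides its vertices, and \emph{basic} if its vertices belong to an affine basis of $\Z^n$. Volumes are normalized so that basic simplices have volume $1$. The \emph{width} of a full-dimensional lattice polytope $P$ is the least length of $\ell(P)$, where $\ell$ is a nonconstant integral affine function. The \emph{Cayley polytope} of $P_1,\dots,P_d$ is the convex hull of the sets $\{e_i\}\times P_i$, where $e_1,\dots,e_d$ is the standard basis of $\Z^d$.

White \cite{Wh} proved that every empty tetrahedron is a Cayley polytope of two segments. The following extension was anticipated by Seb\H{o} \cite{Se}.

\begin{theorem}[{Batyrev--Hofscheier \cite[Theorem 1.6]{BH}}]\label{thm:BH}
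Let $\Delta\subset\R^{2d-1}$ be a full-dimensional lattice simplex with basic facets. The multiples $\Delta,2\Delta,\dots,(d-1)\Delta$ have no interior lattice points if and only if $\Delta$ is a Cayley polytope of $d$ segments.
\end{theorem}

We extend this theorem to polytopes with any number of vertices and any facets. Two things are needed.
\begin{enumerate}
\item The hypotheses must be replaced by one that does not mention facets.
\item The polytopes which then appear besides Cayley polytopes of segments must be described.
\end{enumerate}

By \cite[Proposition 2.4]{BH}, the conditions on facets and on interior points together say that the lattice points of height less than $d$ in the cone over $\Delta$ lie in the lattice generated by the vertices. We ask only that they lie in \emph{some} proper sublattice.

\begin{definition}[White pair]
Let $P\subset\R^{2d-1}$ be a full-dimensional lattice polytope. Let $L\subset\Z^{2d}$ be a sublattice of index $q>1$ which contains $(v,1)$ for every vertex $v$ of $P$. We call $(P,L)$ a \emph{pair of index $q$}. It is a \emph{White pair} if
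\[
(u,k)\in L\qquad\text{for all }1\le k\le d-1\text{ and }u\in kP\cap\Z^{2d-1}.
\]
\end{definition}

\begin{remark}
For $d\ge2$, a polytope $P$ occurs in a White pair exactly when $(d-1)P$ is not \emph{spanning} in the sense of \cite{HKN}, that is, when its lattice points generate a proper affine sublattice. The index of that sublattice is the largest possible $q$. Theorem \ref{thm:BH} concerns the extreme case $q=\Vol(P)$.
\end{remark}

To describe White pairs we use Gale duality with torsion, which is due to Borisov, Chen and Smith \cite{BCS}.

\begin{definition}[Weights]\label{def:weights}
Let $(P,L)$ be a pair. Let $v_1,\dots,v_m$ be points, not necessarily distinct, with convex hull $P$ and with $\bar v_i:=(v_i,1)\in L$. Let $K\subset K_L\subset\Z^m$ consist of the vectors $(\ell(\bar v_1),\dots,\ell(\bar v_m))$, where $\ell$ is a linear form that is integral on $\Z^{2d}$, respectively on $L$. Put
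\[
G=\Z^m/K,\qquad W=K_L/K .
\]
The classes $g_1,\dots,g_m\in G$ of the unit vectors are the \emph{weights} of the points. The group $W$ is dual to $\Z^{2d}/L$ and has order $q$.
\end{definition}

A simplex is a Cayley polytope of $d$ segments exactly when the weights of its vertices form $d$ \emph{opposite pairs} $g,-g$. Two further constructions account for everything else.

\begin{definition}[Blocks]
Suppose that $W$ is cyclic, and let $\mu$ be the M\"obius function. The \emph{block} of $\gamma\in G$ is the list of the elements
\[
\mu(k)\,(k\gamma+w),\qquad k\mid q\text{ squarefree},\quad w\in kW .
\]
It has $\psi(q)=q\prod_{p\mid q}(1+1/p)$ entries. Two lists are \emph{equivalent} if they agree up to order after opposite pairs and entries killed by $2$ have been deleted.
\end{definition}

\begin{definition}[Expansion]
Let $(P,L)$ have prime index $p$, and take any points as in Definition \ref{def:weights}. Choose one of their weights $h$ and an element $g$ with $pg=h$, either in $G$ or in a group containing $G$ with index $p$. Replace $h$ by the $p$ entries $g+w$, $w\in W$. If $p=2$, another entry must be equal to the generator of $W$, and that entry is deleted. The new list, with the same $W$, is the list of weights of a pair (see Section \ref{sec:polytopes}). We call this pair an \emph{expansion} of $(P,L)$.
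\end{definition}

Our main result determines all White pairs.

\begin{theorem}\label{thm:main}
Let $(P,L)$ be a pair of dimension $2d-1$ and index $q$, and let $g_1,\dots,g_m$ be the weights of the vertices of $P$.
\begin{enumerate}
\item Suppose that $P$ is a simplex. Then $(P,L)$ is a White pair if and only if $W\subset\gen{g_i}$ for all $i$ and the list of weights is equivalent to a (possibly empty) union of blocks.
\item Suppose that $P$ is not a simplex. Then $(P,L)$ is a White pair if and only if $q$ is prime and $(P,L)$ arises by finitely many expansions from a White pair as in {\rm(1)}. In this case $q\le2d-1$.
\end{enumerate}
In particular $\Z^{2d}/L$ is cyclic for every White pair.
\end{theorem}

\begin{corollary}\label{cor:Cayley}
Let $(P,L)$ be a White pair of dimension $2d-1$ and index $q$. Suppose that $\varphi(q)>2d$, where $\varphi$ is Euler's function, or that $P$ is a simplex with $\Vol(P)\le2q$. Then $P$ is a Cayley polytope of $d$ segments.
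\end{corollary}

\begin{remark}
The second alternative contains the difficult implication of Theorem \ref{thm:BH}. The bound in the first alternative is sharp for every prime power $q$ prime to $6$ (Example \ref{ex:sharp}).

For $d=2$, Theorem \ref{thm:main} concerns the non-spanning $3$-polytopes. These were listed by Blanco and Santos \cite{BS}, starting from a computer enumeration of polytopes with at most eleven lattice points. We know of no earlier classification for $d\ge3$. Our description produces every White pair, but may produce a given pair in several ways.
\end{remark}

One may instead keep the condition on interior points in Theorem \ref{thm:BH} and simply omit the condition on facets. If $dP$ also has no interior lattice point, then $P$ has width one. This is the Cayley conjecture in odd dimension, proved by Hofscheier and Kurylenko \cite{HK}. It does not reach the range of White's theorem, where we obtain the following.

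\begin{theorem}\label{thm:width}
Let $d\ge3$, and let $\Delta\subset\R^{2d-1}$ be a full-dimensional lattice simplex such that $\Delta,\dots,(d-1)\Delta$ have no interior lattice points. Then $\Delta$ has width at most two.
\end{theorem}

\begin{remark}
Twice a basic simplex shows that the bound is attained for every $d$. Three times a basic tetrahedron shows that $d\ge3$ is needed. We do not know whether Theorem \ref{thm:width} holds for all polytopes.
\end{remark}

The proofs use the Bernoulli function $B_1$, given by $B_1(x)=\{x\}-\frac12$ for $x\notin\Z$ and $B_1(x)=0$ for $x\in\Z$. Here $\{x\}$ is the fractional part. For simplices we rely on the linear independence of Bernoulli functions. It goes back to Morrison and Stevens \cite{MS} and Reid \cite{Re}, and Celaya \cite{Ce} extended it to all finite abelian groups. Blocks express the distribution relation of $B_1$; for prime $q$ they are essentially Aoki's standard elements \cite{Ao}. For other polytopes we estimate the mean square of a sum of Bernoulli functions, as Bell and Bober \cite{BB} and Soundararajan \cite{So} did for factorial ratios. The new ingredient there is a $p$-adic bound for the correlations (Lemma \ref{lem:gap}).

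There is also a consequence for quotient singularities which need not be isolated. The \emph{age} of a matrix of finite order with eigenvalues $e^{2\pi ix_j}$ is $\sum_j\{x_j\}$.

\begin{corollary}\label{cor:sing}
Let $\Gamma\subset\mathrm{SL}(2d,\C)$ be a finite abelian group, and let $\Gamma_0$ be generated by its elements of age less than $d$. Then $\Gamma/\Gamma_0$ is cyclic, say of order $q$. If $\varphi(q)>2d$, or if $q>1$ and $|\Gamma_0|\le2$, then the characters of $\Gamma$ on $\C^{2d}$ form $d$ pairs of mutually inverse characters.
\end{corollary}

The case $\Gamma_0=1$ is the classification in \cite[Theorem 1.12]{BH}.

\section{Lattice polytopes}\label{sec:polytopes}

We first translate the definition of a White pair into a condition on weights. The dictionary between lattice points of the cone and characters of $G$ is the one used in \cite{HK}.

In Definition \ref{def:weights} the group $G$ has rank $m-2d$. The weights generate $G$ and have sum $0$. For the vertices of a simplex, $G$ is finite of order $\Vol(P)$.

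Conversely, let $g_1,\dots,g_m$ generate an abelian group of rank $m-2d$, where $d\ge1$, and have sum $0$. Let $W\ne0$ be a finite subgroup. Define $K$ and $K_L$ as the preimages of $0$ and $W$ in $\Z^m$. The coordinate functions $\bar v_i$ lie in the sublattice $L=\Hom(K_L,\Z)$ of $\Hom(K,\Z)\cong\Z^{2d}$, and they take the value $1$ on $(1,\dots,1)\in K$. This recovers the points and the pair.

A relation $\sum u_ig_i=0$ holds exactly when $(u_i)$ is the vector of values of an integral affine function. Suppose that the weights of a simplex form $d$ opposite pairs. Then there are integral affine functions $\ell_1,\dots,\ell_d$, with $\ell_j$ equal to $1$ on the $j$th pair of vertices and to $0$ on the others. They define a lattice projection onto a basic $(d-1)$-simplex and exhibit a Cayley polytope of $d$ segments. The converse is clear.

\begin{definition}
Let $G$ be a finitely generated abelian group of rank $r$, and let $W\neq0$ be a finite subgroup. Let $\cX$ be the set of characters $\chi\colon G\to\R/\Z$ with $\chi(W)\ne0$. A nonempty list $g_1,\dots,g_m$ in $G$ is \emph{balanced} if it generates a subgroup of finite index, its sum has finite order, and
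\[
\age(\chi):=\sum_{i=1}^m\{\chi(g_i)\}\ \ge\ \frac{m-r}2\qquad\text{for all }\chi\in\cX .
\]
\end{definition}

Characters extend from subgroups. So this property is unchanged if $G$ is replaced by another group of rank $r$ containing the subgroup generated by the list and $W$.

\begin{proposition}\label{prop:dictionary}
In the setting of Definition \ref{def:weights}, $(P,L)$ is a White pair if and only if the list of weights is balanced.
\end{proposition}

\begin{proof}
For $x\in\R^m$, the assignment $g_i\mapsto x_i+\Z$ defines a character exactly when $\sum x_i\bar v_i\in\Z^{2d}$. This character vanishes on $W$ exactly when $\sum x_i\bar v_i\in L$. Thus each $\chi\in\cX$ gives a lattice point $\sum\{\chi(g_i)\}\bar v_i\notin L$ of height $\age(\chi)$ in the cone over $P$. Conversely, a lattice point $\sum x_i\bar v_i\notin L$ with all $x_i\ge0$ gives a character in $\cX$ of age at most $\sum x_i$.
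\end{proof}

If $|W|=p$ is prime and a list contains a coset $g+W$, then \emph{merging} this coset means replacing its $p$ entries by the single entry $pg$.

\begin{lemma}\label{lem:basic}
Let $g_1,\dots,g_m$ be balanced.
\begin{enumerate}
\item[(a)] Each $\chi\in\cX$ vanishes on at most $r$ entries. Any $r+1$ entries generate a group containing $W$.
\item[(b)] If $g_i$ has infinite order, the other entries form a balanced list in $G/\gen{g_i}$.
\item[(c)] If $i\ne j$ and $\gen{g_i,g_j}$ has rank one, then $W\subset\gen{g_i,g_j}$.
\item[(d)] If $|W|$ is prime, merging and its inverse preserve balanced lists. If $W=\{0,\epsilon\}$, so do inserting and deleting an entry $\epsilon$, provided the list stays nonempty.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\chi$ vanishes on exactly $z$ entries, then
\begin{equation}\label{eq:sym}
\age(\chi)+\age(-\chi)=m-z,
\end{equation}
so $z\le r$ for $\chi\in\cX$. A subgroup not containing $W$ is killed by some $\chi\in\cX$. This proves (a). In (b), the group $W$ embeds in the quotient, and both $m$ and $r$ drop by one. For (c), choose $r-1$ further entries so that together with $g_i,g_j$ they generate $\gen{g_i,g_j}\oplus\Z^{r-1}$, and apply (a). Part (d) follows from the identities
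\[
\sum_{j=0}^{p-1}\Big\{x+\frac jp\Big\}=\{px\}+\frac{p-1}2,\qquad\{\chi(\epsilon)\}=\frac12 .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:finite}
By \eqref{eq:sym}, a list in a finite group is balanced if and only if $W\subset\gen{g_i}$ for all $i$ and $\sum_iB_1(\chi(g_i))=0$ for all $\chi\in\cX$. If moreover $m$ is even, then $\sum g_i=0$. Indeed every $\chi\in\cX$ has age $m/2$, and $\cX$ generates the character group.
\end{remark}

We close the section with examples, obtained from Theorem \ref{thm:main}, which test the bounds in the introduction.

\begin{example}\label{ex:sharp}
Let $q$ be a power of a prime $p\ge5$, let $W=\Z/q$ and $G=\Z/(p-1)\times W$. The block of $\gamma=(1,0)$ consists of $\gamma+W$ and $-(\gamma+pW)$. It is equivalent to the list of the elements $(1,w)$, where $w$ generates $W$. This list contains no opposite pair. It defines a White pair with $2d=\varphi(q)$ whose simplex is not a Cayley polytope of $d$ segments. For $q=5$ this is the exceptional tetrahedron of index $5$ in \cite{BS}.
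\end{example}

\begin{example}
For any $q\ge3$ take $G=\Z/q^2$, $W=qG$ and the block of $\gamma=1$. It has even length $\psi(q)$ and no opposite pair. For $q=3$ it is $(1,4,7,6)$. Adding pairs $1,-1$ shows that the conclusion of Corollary \ref{cor:Cayley} fails for some White pair of index $q$ whenever $2d\ge\psi(q)$.
\end{example}

\begin{example}
Let $p$ be an odd prime, $P=[-p,p]$ and $L=p\Z\times\Z$. Take the points $-p,0,p$ and expand the weight of the midpoint. The result is a bipyramid over a $(p-1)$-simplex, so the bound $q\le2d-1$ in Theorem \ref{thm:main}(2) is attained.
\end{example}

\section{Bernoulli functions}

This section treats balanced lists in groups of rank zero and rank one. For a list in a finite group, let $c(g)$ be the number of entries equal to $g$ minus the number equal to $-g$. The function $c$ is odd, and two lists are equivalent exactly when they have the same $c$.

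\begin{proposition}\label{prop:rank0}
Let $G$ be finite, $|W|=q$, and suppose that $W\subset\gen{g_i}$ for all $i$. The list is balanced if and only if it is equivalent to a union of blocks. In that case, if $g$ has maximal order among the elements with $c(g)\neq0$, then $c$ is constant on the generators of $\gen g$ which lie in $g+W$.
\end{proposition}

If $G$ has rank one, fix an epimorphism $\deg\colon G\to\Z$. The entries of positive degree and those of negative degree form the two \emph{sides} of a list.

\begin{proposition}\label{prop:rank1}
Let $G$ have rank one, and let $|W|=p$ be prime. In every balanced list, one of the two sides can be reduced to a single entry by repeated merging.
\end{proposition}

Write $\ee(x)=e^{2\pi ix}$. We use the classical identities, valid for all real $x$,
\begin{equation}\label{eq:B1}
B_1(x)=-\frac1\pi\sum_{k\ge1}\frac{\sin2\pi kx}{k},\qquad\sum_{j=0}^{s-1}B_1\Big(x+\frac js\Big)=B_1(sx).
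\end{equation}
For a complex function $f$ on a finite abelian group $G$ put
\[
F_f(\chi)=\sum_{g\in G}f(g)B_1(\chi(g)),\qquad (k_*f)(u)=\sum_{kg=u}f(g).
\]
The next lemma is the known independence statement \cite{MS,Re,Ce}. We include its short proof.

\begin{lemma}\label{lem:indep}
If $f$ is odd and $F_f=0$, then $f=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:B1}, we have $F_f(\chi)=\frac i\pi\sum_k\frac1k\sum_u(k_*f)(u)\ee(\chi(u))$. Fourier inversion gives $\sum_k\frac1k(k_*f)(u)=0$ for all $u$.

Suppose that $f\ne0$, and let $g$ have maximal order $n$ in its support. Let $a$ be a unit modulo $n$. If $kg'=ag$ and $f(g')\ne0$, then $\gen{g'}=\gen g$ and $k$ is prime to $n$. Hence $\sum_{(k,n)=1}\frac1kf(k^{-1}ag)=0$. Multiply by $\xi(a)$, where $\xi$ is an odd Dirichlet character modulo $n$, and sum over $a$. This gives
\[
L(1,\xi)\sum_a\xi(a)f(ag)=0 .
\]
Dirichlet's theorem says that $L(1,\xi)\ne0$, so the sum vanishes. For even $\xi$ it vanishes because $f$ is odd. Therefore $f(g)=0$, a contradiction.
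\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rank0}]
The group $W$ is cyclic. Consider the operator
\[
D=\prod_{p\mid q}\Big(1-\frac{p_*}p\Big)=\sum_{k\mid q}\frac{\mu(k)}k\,k_* .
\]
The operators $k_*$ do not increase the $\ell^1$-norm. So $D$ has the inverse $\sum_k\frac1kk_*$, where $k$ runs over the positive integers all of whose prime factors divide $q$. For the indicator function of a coset we have $D1_{\gamma+W}=\sum_{k\mid q}\mu(k)1_{k\gamma+kW}$. Hence the function $c$ of the block of $\gamma$ is $D(1_{\gamma+W}-1_{-\gamma+W})$.

Let $\chi\in\cX$, and let $s>1$ be the order of $\chi(W)$. By \eqref{eq:B1},
\[
F_{D1_{\gamma+W}}(\chi)=\sum_{k\mid q}\mu(k)\,\frac q{\lcm(s,k)}\,B_1\big(\lcm(s,k)\,\chi(\gamma)\big).
\]
Fix a prime $p\mid s$. For $p\nmid k$ the terms of $k$ and $pk$ cancel, so the sum is $0$. By Remark \ref{rem:finite}, a list equivalent to a union of blocks is therefore balanced.

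We have just seen that $b\mapsto F_{Db}$ maps odd $W$-periodic functions on $G$ to odd functions on the character group which vanish on $\cX$. These are the spaces of odd functions on $G/W$ and on its dual, so they have the same dimension. The map is injective by Lemma \ref{lem:indep}, hence bijective. If the list is balanced, then $F_c$ vanishes on $\cX$. Using the lemma again, we get $c=Db$ with $b$ odd and $W$-periodic.

We claim that $b$ takes integer values. Otherwise choose $g$ of maximal order with $b(g)\notin\Z$. The formula for $D^{-1}$ shows that $g$ is a multiple of some $g_i$. So $\gen g+W$ is cyclic, and it has a generator in $g+W$. By periodicity and maximality, $W\subset\gen g$. Now
\[
b(g)=c(g)-\sum_{1<k\mid q}\frac{\mu(k)}k\sum_{kg'=g}b(g').
\]
Each $k$ here divides the order of $g$. So each $g'$ has larger order than $g$, and $b(g')\in\Z$. The inner sum runs over a union of cosets of the subgroup of order $k$ in $W$, so it is divisible by $k$. Thus $b(g)\in\Z$, which proves the claim.

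An odd, periodic, integral $b$ is a sum of functions $1_{\gamma+W}-1_{-\gamma+W}$. So the list is equivalent to a union of blocks.

Finally, every $k>1$ occurring in $D^{-1}$ strictly lowers the order of each element in the support of $c$. Therefore $b=c$ on all elements of the maximal order, and the last assertion follows from the periodicity of $b$.
\end{proof}

For Proposition \ref{prop:rank1} we need some notation. Put $a_i=\deg g_i$, so that $\sum a_i=0$. For $i\ne j$ with $a_ia_j\ne0$, write $|a_i/a_j|=k/l$ in lowest terms. Let
\[
t=lg_i\mp kg_j,
\]
with the upper sign if the two entries are on the same side. Then $t$ generates the torsion subgroup of $\gen{g_i,g_j}$. By Lemma \ref{lem:basic}(c) we have $W\subset\gen t$, so the order $o$ of $t$ is divisible by $p$. For a subset $X$ of one side define
\[
\kappa_{ij}=\frac p{kl\,o^2},\qquad V(X)=|X|-\sum_{i,j\in X,\ i\ne j}\kappa_{ij},
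\]
where the sum is over ordered pairs. The number $1/(p\kappa_{ij})=kl(o/p)^2$ is an integer. Hence, for entries on the same side,
\begin{equation}\label{eq:half}
p\kappa_{ij}=1\ \text{ if }g_i-g_j\in W,\qquad p\kappa_{ij}\le\tfrac12\ \text{ otherwise}.
\end{equation}
We call $X$ \emph{short} if $p=3$ and $X$ consists of two entries with difference in $W$. Then $V(X)=4/3$.

\begin{lemma}\label{lem:gap}
Let $X$ be a subset of one side, with $|X|\ge2$, which contains no coset of $W$ and is not short. Then $V(X)\ge3/2$. If $p=3$, then $V(X)\ge5/3$.
\end{lemma}

We postpone the proof of the lemma.

\begin{proof}[Proof of Proposition \ref{prop:rank1}]
Merge cosets in the two sides for as long as possible. Suppose that both resulting sides $X_+,X_-$ have at least two entries. Put
\[
F(\chi)=\sum_iB_1(\chi(g_i)),\qquad H(\chi)=\sum_{a_i\ne0}B_1(\chi(g_i)).
\]
The set $\cX$ is a finite union of circles $\chi+(\R/\Z)\deg$. On each circle the entries of degree $0$ have constant values. These values are nonzero by Lemma \ref{lem:basic}(a), since every other entry vanishes somewhere on the circle. So $F=\age-m/2$ outside a finite set, and applying the definition to $\pm\chi$ gives $|F|\le\frac12$ there. On each circle $F-H$ is constant and $H$ has mean $0$. Hence the mean of $H^2$ over $\cX$ is at most $\frac14$.

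We compute this mean. Each square $B_1(\chi(g_i))^2$ contributes $\frac1{12}$. By \eqref{eq:B1} and Parseval's identity, for $i\neq j$ the mean of $B_1(\chi(g_i))B_1(\chi(g_j))$ on a circle is
\[
\pm\frac1{2\pi^2kl}\sum_{n\ge1}\frac{\cos2\pi n\chi(t)}{n^2},
\]
with the upper sign for entries on the same side. The mean of $\ee(\chi(nt))$ over $\cX$ is $1$ if $nt=0$, is $-1/(p-1)$ if $nt\in W\setminus\{0\}$, and is $0$ otherwise. So the series has mean
\[
\frac{\pi^2}6\Big(\frac1{o^2}-\frac1{p-1}\cdot\frac{p^2-1}{o^2}\Big)=-\frac{\pi^2}6\cdot\frac p{o^2},
\]
and the product has mean $\mp\kappa_{ij}/12$. Pairs from opposite sides contribute positively. Therefore
\[
V(X_+)+V(X_-)<3 .
\]

By Lemma \ref{lem:gap}, $p=3$ and both sides are short. Write them as $\{g,g+\omega\}$ and $\{g',g'+\omega\}$, where $W=\gen\omega$. Then $t=g+g'$ has finite order. By Lemma \ref{lem:basic}(c), each element of $t+W$ generates a group containing $W$. It follows that $9$ divides the order of $t$, since otherwise one of these elements would have order prime to $3$. So there is a character with value $\frac13$ on $t$ and value $0$ on $\omega$.

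Adding a multiple of it, we find $\chi$ with $\chi(\omega)=\frac13$ and $\tau=\{\chi(t)\}<\frac13$. Here $\tau\ne0$ because $\omega\in\gen t$. On the circle of $\chi$, let $x$ denote the value on $g$. Then
\[
H=B_1(x)+B_1(x+\tfrac13)+B_1(\tau-x)+B_1(\tau+\tfrac13-x).
\]
This step function drops by $1$ at $x=\frac23$ and again at $x=1$, with no jump in between. That contradicts $|F|\le\frac12$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
Let $\Pi=\Z[1/p]/\Z$. By a \emph{ball} we mean a coset of a finite subgroup of $\Pi$. Since $\Pi$ is divisible, there is a homomorphism $\theta\colon G\to\Pi$ which is nonzero on $W$. For $i\in X$ the set
\[
Z_i=\{y\in\Pi: a_iy+\theta(g_i)=0\}
\]
is a ball. Its size $n_i$ is the largest power of $p$ dividing $a_i$. These balls are disjoint by Lemma \ref{lem:basic}(a), applied to the characters $\theta+y\deg$.

Let $y\in Z_i$ and $y'\in Z_j$, where $i\ne j$, and let $\rho$ be the order of $y-y'$. We have $\theta(t)=\pm\lcm(a_i,a_j)(y-y')$, so $\rho\le o\max(n_i,n_j)$. Also $kl\ge\max(n_i,n_j)/\min(n_i,n_j)$. Hence
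\begin{equation}\label{eq:ball}
\kappa_{ij}\le p\,n_in_j/\rho^2 .
\end{equation}

We argue by induction on $|X|$. The smallest ball containing all $Z_i$ splits into $p$ balls of some size $n$. Each $Z_i$ lies in one of them. This partitions $X$ into nonempty sets $X_1,\dots,X_s$ with $2\le s\le p$. Put
\[
\delta_\alpha=\sum_{i\in X_\alpha}\frac{n_i}n\le1,\qquad u_{\alpha\beta}=p\sum_{i\in X_\alpha,\ j\in X_\beta}\kappa_{ij}\quad(\alpha\ne\beta).
\]
Between different parts we have $\rho=pn$, so \eqref{eq:ball} gives $u_{\alpha\beta}\le\delta_\alpha\delta_\beta\le1$. By definition,
\begin{equation}\label{eq:rec}
V(X)=\frac{s(p+1-s)}p+\sum_\alpha\big(V(X_\alpha)-1\big)+\frac1p\sum_{\alpha\ne\beta}(1-u_{\alpha\beta}).
\end{equation}
A single entry has $V=1$, and by induction every larger $X_\alpha$ has $V\ge4/3$. So all terms of \eqref{eq:rec} are nonnegative.

Suppose that $s<p$, so that $p\ge3$. The first term is at least $2(p-1)/p$, which suffices for $p\ge5$. For $p=3$ it is $4/3$. If some $|X_\alpha|\ge2$, the second term adds at least $1/3$. Otherwise the third term does so by \eqref{eq:half}, since $X$ is not short.

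Suppose that $s=p$, so that the first term is $1$. If some $X_\alpha$ has at least two entries and is not short, then $V(X)\ge V(X_\alpha)$ and we are done by induction. If some $X_\alpha$ is short, its two balls have equal size at most $n/3$. Then $\delta_\alpha\le2/3$, and \eqref{eq:rec} gives
\[
V(X)\ge1+\tfrac13+\tfrac13\cdot4\cdot\tfrac13>\tfrac53 .
\]
In the remaining case $X$ has exactly $p$ entries. They are distinct by Lemma \ref{lem:basic}(c) and do not form a coset. So at least $2(p-1)$ ordered pairs have a difference outside $W$. By \eqref{eq:half} we get $V(X)\ge2-1/p$, which is enough.
\end{proof}

\section{The proofs}

To prove Theorem \ref{thm:main} we must still pass from rank one to arbitrary rank. Call a list \emph{convex} if every nonzero homomorphism $G\to\R$ is positive on at least two entries. Such homomorphisms are the affine dependencies among the points, so the weights of the vertices of a polytope form a convex list. Convexity is inherited by the quotients in Lemma \ref{lem:basic}(b).

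\begin{proposition}\label{prop:coset}
Let $G$ have rank $r\ge1$, and let $|W|=p$ be prime. Every convex balanced list contains a coset $g+W$ with $g$ of infinite order.
\end{proposition}

\begin{proof}
Let $r=1$. By Proposition \ref{prop:rank1}, one side $X$ merges to a single entry $h$. Since $|X|\ge2$, it contains a coset. We also show that in rank one
\begin{equation}\label{eq:norel}
g_k+\lambda g_i\notin W\qquad\text{whenever $g_i$ has infinite order and $\lambda\in\Z_{>0}$.}
\end{equation}
Suppose not. Then $g_i$ and $g_k$ lie on opposite sides. Every entry $g$ of $X$ satisfies $p^eg=h$ for some $e\ge1$. Lemma \ref{lem:basic}(c), applied after merging $X$, shows that $W\subset\gen{h,g'}$ for every entry $g'$ of the other side.

If $g_k$ is in $X$, then $h=p^eg_k=-p^e\lambda g_i$. So $\gen{h,g_i}=\gen{g_i}$ is torsion-free, a contradiction. If $g_i$ is in $X$, then $h=p^eg_i$. The other side has total degree $-\deg h$ and at least two entries, so $\lambda<p^e$. Put $\nu=\gcd(\lambda,p^e)<p^e$. The torsion subgroup of $\gen{h,g_k}$ is generated by
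\[
\frac\lambda\nu\,h+\frac{p^e}\nu\,g_k=\frac{p^e}\nu\,(g_k+\lambda g_i)=0,
\]
again a contradiction. This proves \eqref{eq:norel}.

Now let $r\ge2$, and choose $g_i$ of infinite order. By induction, there are $p$ other entries whose images in $G/\gen{g_i}$ have infinite order and form a coset of $W$. Any two of them satisfy
\[
g_j-g_k=w+\lambda g_i\qquad\text{with }w\in W\setminus\{0\},\ \lambda\in\Z .
\]
It suffices to show that $\lambda=0$. Otherwise, exchanging $j$ and $k$ if necessary, we have $\lambda>0$. Choose a set $J$ of $r-1$ indices, with $j\in J$, whose entries together with $g_i$ are linearly independent. Then $i,k\notin J$. Divide by the entries of $J$, using Lemma \ref{lem:basic}(b). We obtain a convex balanced list of rank one in which $g_i$ has infinite order and $g_k+\lambda g_i=-w$. This contradicts \eqref{eq:norel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
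Part (1) follows from Proposition \ref{prop:dictionary}, Remark \ref{rem:finite} and Proposition \ref{prop:rank0}.

An expansion preserves the sum of the weights and the parity of $m-r$. By Lemma \ref{lem:basic}(d) and Proposition \ref{prop:dictionary}, it takes White pairs to White pairs.

Conversely, let $(P,L)$ be a White pair with $P$ not a simplex. Let $W'\subset W$ have prime order $p$. The weights of the vertices are also balanced with respect to $W'$. By Proposition \ref{prop:coset} they contain a coset $g+W'$ with $g$ of infinite order. Any two of its entries generate $\gen g\oplus W'$. So Lemma \ref{lem:basic}(c) gives $W=W'$, and $q=p$ is prime.

Merge this coset, and if $p=2$ insert the generator of $W$. The new list is balanced and has sum $0$. It generates a group $G'$ of rank $r$, so its length $m'$ exceeds $r$. For odd $p$ we have $m'-r=2d-(p-1)$, whence $p\le2d-1$. For $p=2$ we have $m'-r=2d$, and the same bound holds because $d\ge2$. Lemma \ref{lem:basic}(a) gives $W\subset G'$. Thus the new list consists of weights of a White pair $(P',L')$. Since $G=G'+\gen g$, the pair $(P,L)$ is an expansion of it.

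A weight has infinite order exactly when its point lies in the affine hull of the other points. The number of such weights has dropped by $p-1$, and it does not increase when we keep only the vertices of $P'$. So after finitely many steps we reach a simplex.
\end{proof}

\begin{remark}
The coset found in this proof has a geometric meaning. Number the vertices so that it consists of $g_1,\dots,g_q$. For $j<q$, the relation $g_j-g_q\in W$ gives an affine function equal to $1$ at $v_j$, to $-1$ at $v_q$, and to $0$ at the other vertices. So $P$ projects onto a $(q-1)$-simplex, with $v_1,\dots,v_q$ going to its vertices and all other vertices going to its barycentre.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:Cayley}]
By Theorem \ref{thm:main}(2), $P$ is a simplex in both cases. Suppose that $c\ne0$, and choose $g$ of maximal order $n$ with $c(g)>0$. The coset $g+W$ contains $\varphi(n)/\varphi(n/q)\ge\varphi(q)$ generators of $\gen g$. By Proposition \ref{prop:rank0}, $c$ is positive on all of them, so $2d\ge\varphi(q)$. If $|G|\le2q$, then $-g$ is one of these generators, although $c(-g)<0$.

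Hence $c=0$ under either hypothesis. The list then consists of opposite pairs and of entries killed by $2$. The latter all equal the generator of $W$, and their number is even. So the weights form $d$ opposite pairs.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sing}]
We may assume that $q>1$ and that $\Gamma$ is diagonal. The $2d$ coordinate characters generate the character group $G$ of $\Gamma$ and have sum $0$. Let $W$ be the annihilator of $\Gamma_0$. Then $\cX=\Gamma\setminus\Gamma_0$, so the list is balanced. Apply Theorem \ref{thm:main} and Corollary \ref{cor:Cayley} to the corresponding simplex, whose volume is $q|\Gamma_0|$.
\end{proof}

It remains to prove Theorem \ref{thm:width}. The bilinear form below comes from Pham's intersection form for Fermat hypersurfaces \cite{Ph}. The idea that a definite lattice of vanishing cycles is a root lattice is classical; see \cite[\S4.4]{De}. We need only the following facts \cite[Chapter 4]{CS}.
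\begin{itemize}
\item A positive definite integral lattice generated by vectors of square $2$, called roots, is an orthogonal sum of lattices $A_n$, $D_n$, $E_6$, $E_7$, $E_8$.
\item In these lattices, the number of roots having product $1$ with a given root is $2n-2$, $4n-8$, $20$, $32$, $56$, respectively.
\item In the standard coordinates, the roots of $A_n$ and $D_n$ have the form $\pm e_y\pm e_z$. For $n\ge5$ the automorphism group acts by signed permutations of the coordinates.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:width}]
Suppose that $\Delta$ has width at least $3$. Then there is no relation $\sum u_ig_i=0$ with nonconstant $u\in\{-1,0,1\}^{2d}$ or $u\in\{0,1,2\}^{2d}$. In particular the sums $g_I=\sum_{i\in I}g_i$ over nonempty proper subsets $I$ are distinct and nonzero. They form a set $S$ with $|S|=2^{2d}-2\ge62$. In the group ring write
\[
Q=\prod_{i=1}^{2d}(1-[g_i])=\sum_{g\in G}Q_g[g].
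\]
Then $Q_0=2$, $Q_{g_I}=(-1)^{|I|}$, and all other coefficients vanish.

Let $\chi$ be a character and $x_i=\{\chi(g_i)\}$. If some $x_i$ is $0$, then $Q(\chi):=\prod(1-\ee(x_i))$ is $0$. Otherwise $\sum x_i\bar v_i$ and $\sum(1-x_i)\bar v_i$ are interior lattice points of the cone over $\Delta$. Both have height at least $d$, so $\sum x_i=d$ and $Q(\chi)=\prod2\sin\pi x_i>0$.

Hence the form $([g],[h])=Q_{g-h}$ on $\Z[G]$ is positive semidefinite. The quotient by its radical is generated by roots $\delta_g$, the images of the $[g]$, and $G$ acts on it by isometries. We have $\delta_g=\pm\delta_h$ only for $g=h$. The lattice is irreducible, since $(\delta_g,\delta_{g+g_i})\ne0$ and the $g_i$ generate $G$. The $|S|\ge62$ roots $Q_g\delta_g$, $g\in S$, have product $1$ with $\delta_0$. So the lattice is $A_n$ or $D_n$ with $n\ge5$.

Write $\delta_0=\pm e_y\pm e_z$, and let $G_y,G_z$ be the stabilizers of the two coordinate indices. Up to sign at most two roots have support $\{y,z\}$, so $|G_y\cap G_z|\le2$. An element lies in $S$ exactly when it moves $\{y,z\}$ to a set meeting $\{y,z\}$ in one index.

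If some $t\in G$ moved $y$ to $z$, then $G_y=G_z$ and $S\subset\pm t+G_y$, which is too small. Hence $S$ is the symmetric difference of $G_y$ and $G_z$. If $g_i\in G_y\setminus G_z$ and $g_j\in G_z\setminus G_y$, then $g_i+g_j\notin S$, which is false. So we may assume that all $g_i$ lie in $G_y$. Then $G_y=G$, $|G_z|\le2$ and $S=G\setminus G_z$.

The group $G$ acts on $e_y$ by a sign character $\alpha$, and $Q_g=\alpha(g)$ for $g\in S$. Since $\alpha(g_i)=-1$, the order $|G|=|S|+|G_z|$ is even. Thus $G_z=\{0,\epsilon\}$ has two elements, $|G|=2^{2d}$, and
\[
Q=\sum_{g\in G}\alpha(g)[g]+[0]-\alpha(\epsilon)[\epsilon].
\]
Evaluating at the trivial character gives $\alpha(\epsilon)=1$. So $Q(\chi)=2$, and hence $\age(\chi)=d$, whenever $\chi(\epsilon)\ne0$. The weights are therefore balanced with respect to $W=\{0,\epsilon\}$.

Every balanced list in the $2$-group $G$ contains the entry $\epsilon$, an opposite pair, or a coset of $W$. This is clear if $c=0$, and it follows from the last assertion of Proposition \ref{prop:rank0} if $c\ne0$. The relations $2g_i=0$ and $g_i+g_j=0$ are excluded, so we may assume that $g_2=g_1+\epsilon$. Merge this coset and apply the same statement to the list $2g_1,g_3,\dots,g_{2d}$. Apart from the relations just excluded, it yields one of
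\[
g_1+g_2=0,\qquad2g_1+g_i=0,\qquad g_1+g_2=g_i,\qquad g_1-g_2=g_i-g_j,
\]
with distinct $i,j\ge3$. Each of these gives an integral affine function of width at most $2$ on $\Delta$, a contradiction.
\end{proof}

\end{document}
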